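# A short proof of the limit theorems for multitype branching processes with immigration in a random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roitershtein proved a strong law of large numbers and a central limit theorem for the partial sums of Key's multitype branching process with immigration in a random environment. We give short proofs of both results, under weaker hypotheses. The first follows from a two-sided bound and Birkhoff's theorem. The second follows from one inequality for characteristic functions, obtained by telescoping. The proofs use no stationary version of the process, no extinction criterion and no central limit theorem for dependent variables.

## 1. Introduction and statement of results

This note concerns a population $Z_n=(Z_n^{(1)},\dots,Z_n^{(d)})$ of particles of $d$ types that reproduce and immigrate in a random environment. We use the setting of [12].

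The *environment* is a stationary ergodic sequence $\omega=(\omega_n)_{n\in\mathbb Z}$ with law $P$, and $\theta$ is the shift, $(\theta\omega)_n=\omega_{n+1}$. At each time $n\ge0$ a vector $X_n\in\mathbb Z_+^d$ of immigrants arrives, with law $q(\omega_{n-1})$. Each particle of type $a$ then present, immigrants included, is replaced by a vector of children with law $p_a(\omega_n)$. Here $q,p_1,\dots,p_d$ are measurable maps into the probability measures on $\mathbb Z_+^d$. Given $\omega$, all immigration and offspring vectors are independent. Writing $L_{n,m}^{(a)}$ for the offspring vectors, we have

$$
Z_0=\mathbf 0,\qquad Z_{n+1}=\sum_{a=1}^d\ \sum_{m=1}^{Z_n^{(a)}+X_n^{(a)}}L_{n,m}^{(a)} .
$$

The symbols $P_\omega,E_\omega$ refer to the law given $\omega$, and $\mathbb P,\mathbb E$ to its average over $P$. We study the sums

$$
S_n=\sum_{j=0}^{n-1}Z_j .
$$

The descendants of the immigrants who arrive at time $i$ form *family* $i$. For $j>i$, let $U_{i,j}\in\mathbb Z_+^d$ count its members in generation $j$, and put $U_{i,i}=X_i$. Thus $Z_j=\sum_{0\le i<j}U_{i,j}$. Set

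$$
Y_i=\sum_{j>i}U_{i,j},\qquad T_n=\sum_{i=0}^{n-1}Y_i .
$$

For $\kappa\ge1$, let $I_{n,\kappa}$ be the vector of $L^\kappa(P_\omega)$ norms of the components of $X_n$. Let $M_{n,\kappa}$ be the matrix whose $(b,a)$ entry is the $L^\kappa(P_\omega)$ norm of the $b$th component of $L_{n,1}^{(a)}$. We omit the subscript $\kappa$ when it equals $1$, and use the convention $0\cdot\infty=0$. Inequalities between vectors are componentwise, $|\cdot|$ is the Euclidean norm, and $\|V\|_\kappa=(\mathbb E|V|^\kappa)^{1/\kappa}$. The mixing coefficients of the environment are

$$
\alpha(n)=\sup\big\{|P(A\cap B)-P(A)P(B)|:\ A\in\sigma(\omega_s:s<0),\ B\in\sigma(\omega_s:s\ge n)\big\}.
$$

The model is due to Key [7], who proved that $Z_n$ converges in law in the subcritical case. The limit theorems for $S_n$ are due to Roitershtein [12]. His law of large numbers rests on Key's theorem and the extinction criterion of Athreya and Karlin [2], which allow him to couple $Z_n$ with a stationary process. For the central limit theorem he bounds the extinction time of a family, deduces a mixing property of $(Y_i)$, and invokes a general theorem for mixing sequences. Later work includes limit theorems for one type in an i.i.d. environment [3], and a general method for transferring mixing from an environment to a Markov chain [8].

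The idea of the present proof is to split $T_{m+\ell}$ into the contributions of the first $m$ families and of the next $\ell$. We reveal the first contribution one *generation* at a time, going forward, and the second one *family* at a time, going backward. The resulting increments depend on a left and a right half-line of the environment, respectively. Summing their covariances shows that the characteristic function of $T_n$ is almost multiplicative in $n$. The proof then ends as it does for independent summands.

**Theorem 1.1.** *For every stationary ergodic environment, $\mathbb P$-almost surely,*

$$
\lim_{n\to\infty}\frac{S_n}{n}=\rho:=\sum_{n=0}^\infty E_P(M_n\cdots M_0I_0)\in[0,\infty]^d .
$$

**Theorem 1.2.** *Suppose that, for some $\kappa>2$:*

- **(B1)** *the numbers $E_P|M_{n-1,\kappa}\cdots M_{0,\kappa}I_{0,\kappa}|^\kappa$, $n\ge1$, are finite and decay exponentially;*
- **(B2)** *$\alpha(n)$ decays exponentially.*

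*Then $\rho$ is finite, and $n^{-1/2}(S_n-n\rho)$ converges in law to a centered Gaussian vector. Its covariance matrix $\Sigma$ satisfies*

$$
u\cdot\Sigma u\ \ge\ E_P\operatorname{Var}_\omega(u\cdot Y_0),\qquad u\in\mathbb R^d. \tag{1.1}
$$

*In particular, $\Sigma_{aa}>0$ unless $Y_0^{(a)}$ is almost surely a function of $\omega$.*

*The same conclusions hold if* (B1) *and* (B2) *are replaced by the weaker conditions*

$$
\sum_{k\ge1}k\,\|U_{0,k}\|_\kappa<\infty,\qquad \sum_{n\ge0}\alpha(n)^{1-2/\kappa}<\infty. \tag{1.2}
$$

**Remark 1.3.** (i) These statements contain Theorems 1.2 and 1.3 of [12]. Assumption 1.1 of that paper, which requires logarithmic moments and a negative Lyapunov exponent, is not needed. The second condition in (1.2) is the classical one of Ibragimov [6]. The separate results of [12] on regeneration times are not considered here.

(ii) In [12], condition (B1) is written as $\limsup n^{-1}\log(\cdots)<0$, and finiteness of the terms is used tacitly in Lemma 3.3 there. It cannot be omitted. Let the $\omega_n$ be i.i.d. positive integers with $P(\omega_0>x)\sim x^{-3/2}$, and let $X_n=(1,0)$. Give each type 1 particle at time $n$ exactly $\omega_n$ children, all of type 2, and give type 2 particles no children. The products in (B1) vanish for $n\ge2$, but $S_n^{(2)}=\omega_0+\dots+\omega_{n-2}$ has fluctuations of order $n^{2/3}$.

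(iii) Several ingredients are borrowed. The passage from $S_n$ to $T_n$, the moment estimate in Lemma 3.1, and the use of conditional independence and conditional variance come from [12]. We prove everything we need from there. The two-sided bound in Section 2 is the device used for Little's law in queueing theory [13]. Deducing a central limit theorem from a characteristic function inequality with blocks of fixed length is Newman's method for associated variables [9]; see also [1]. Telescoping under strong mixing is familiar from Rio's version of Lindeberg's method [11]. The contribution of this note is to obtain a Newman-type inequality, Lemma 3.2, directly from the branching structure.

Theorem 1.1 is proved in Section 2 and Theorem 1.2 in Section 3.

## 2. The LLN: Proof of Theorem 1.1

We first fix a construction of the process. Let $(\xi_i)_{i\in\mathbb Z}$ be i.i.d. arrays of independent uniform variables, independent of $\omega$. Use one entry of $\xi_i$ to sample $X_i$. Use the other entries, indexed by time since arrival, type and serial number, to sample the offspring vectors of these immigrants and their descendants. Then $E_\omega$ is integration over the arrays, and the following properties hold.

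- **(F1)** $(U_{i,i+k})_{k\ge0}=\Psi(\theta^i\omega,\xi_i)$ for a measurable map $\Psi$ that does not depend on $i$.
- **(F2)** For $j>i$, the vector $U_{i,j}$ is a function of $\xi_i$ and $\omega_{i-1},\dots,\omega_{j-1}$.

The product of an ergodic shift and an i.i.d. shift is ergodic [10, Section 2.6]. Hence, by (F1), the families form a stationary ergodic sequence. Conditioning on successive generations gives $E_\omega U_{0,k}=M_{k-1}\cdots M_0I_0$ for $k\ge1$, so that $\mathbb EY_0=\rho$.

Since $S_n=\sum_{0\le i<j<n}U_{i,j}$, for $n>K$ we have

$$
\sum_{i=0}^{n-K-1}\ \sum_{k=1}^K U_{i,i+k}\ \le\ S_n\ \le\ \sum_{i=0}^{n-1}Y_i .
$$

Apply Birkhoff's theorem to each component of both bounds. (By truncation, it also holds for nonnegative variables with infinite mean.) Almost surely, for every $K$,

$$
\sum_{k=1}^K\mathbb EU_{0,k}\ \le\ \liminf_{n\to\infty}\frac{S_n}{n}\ \le\ \limsup_{n\to\infty}\frac{S_n}{n}\ \le\ \rho .
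$$

The left side increases to $\rho$ as $K\to\infty$. $\square$

## 3. The CLT: Proof of Theorem 1.2

Write $\gamma_k=\|U_{0,k}\|_\kappa$ and $\Gamma=\sum_{k\ge1}\gamma_k$.

**Lemma 3.1.** *Conditions* (B1) *and* (B2) *imply* (1.2).

*Proof.* Only the first series needs an argument. Let $v_k$ be the vector of $L^\kappa(P_\omega)$ norms of the components of $U_{0,k}$. Minkowski's inequality, conditionally on $U_{0,k}$, gives

$$
E_\omega\big[(U_{0,k+1}^{(b)})^\kappa\,\big|\,U_{0,k}\big]^{1/\kappa}\le\sum_{a=1}^d M_{k,\kappa}(b,a)\,U_{0,k}^{(a)} .
$$

Taking $L^\kappa(P_\omega)$ norms yields $v_{k+1}\le M_{k,\kappa}v_k$. Since $v_0=I_{0,\kappa}$, it follows that

$$
\gamma_k^\kappa\le d^{\kappa/2}\,E_P|v_k|^\kappa\le d^{\kappa/2}\,E_P|M_{k-1,\kappa}\cdots M_{0,\kappa}I_{0,\kappa}|^\kappa .
$$

So the $\gamma_k$ are finite and decay exponentially. $\square$

From now on we assume only (1.2). Then $\|Y_0\|_\kappa\le\Gamma<\infty$, and in particular $\rho$ is finite.

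For complex variables, let $\operatorname{Cov}(f,g)=\mathbb E(fg)-\mathbb Ef\,\mathbb Eg$. Put $\beta(n)=\alpha(n)^{1-2/\kappa}$ for $n\ge0$ and $\beta(n)=1$ for $n<0$. We use Davydov's covariance inequality ([4]; see [5, Section 1.2, Theorem 3]): if $f$ is a function of $(\omega_s)_{s<j}$ and $g$ is a function of $(\omega_s)_{s\ge j+n}$, then

$$
|\operatorname{Cov}(f,g)|\le32\,\beta(n)\,\|f\|_\kappa\|g\|_\kappa . \tag{3.1}
$$

For $n\ge0$ and real variables, this holds with constant $8$. It follows by truncation from the elementary bound $4\alpha(n)\|f\|_\infty\|g\|_\infty$. Separating real and imaginary parts gives the constant $32$. For $n<0$, (3.1) follows from the Cauchy–Schwarz inequality.

For $u\in\mathbb R^d$ define

$$
e_u(x)=\exp(\sqrt{-1}\,u\cdot x),\qquad \phi_n(u)=\mathbb E\,e_u(T_n-n\rho).
$$

**Lemma 3.2.** *There are numbers $\delta_\ell\to0$ such that, for all $m\ge0$, $\ell\ge1$ and $u\in\mathbb R^d$,*

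$$
|\phi_{m+\ell}(u)-\phi_m(u)\phi_\ell(u)|\le\ell\,\delta_\ell\,|u|^2 .
$$

*Proof.* Let $A=T_m$ and $B=T_{m+\ell}-T_m$. By stationarity, and because centering contributes only a factor of modulus one, the left side equals $|\operatorname{Cov}(e_u(A),e_u(B))|$.

For $j\ge0$ and $m\le h\le m+\ell$, set

$$
A_j=\sum_{i=0}^{m-1}\ \sum_{i<s\le j}U_{i,s},\qquad B_h=\sum_{i=h}^{m+\ell-1}Y_i .
$$

Thus $A_0=\mathbf 0$, $A_j\uparrow A$, $B_m=B$ and $B_{m+\ell}=\mathbf 0$. The increments

$$
F_j=e_u(A_j)-e_u(A_{j-1}),\qquad G_h=e_u(B_h)-e_u(B_{h+1})
$$

sum to $e_u(A)-1$ and $e_u(B)-1$, respectively, and their partial sums are bounded by $2$ in modulus. By bounded convergence,

$$
\operatorname{Cov}(e_u(A),e_u(B))=\sum_{h=m}^{m+\ell-1}\ \sum_{j\ge1}\operatorname{Cov}(F_j,G_h). \tag{3.2}
$$

Since $|e_u(x)-e_u(y)|\le|u|\,|x-y|$, we have

$$
\|F_j\|_\kappa\le|u|\sum_{0\le i<\min(m,j)}\gamma_{j-i},\qquad \|G_h\|_\kappa\le|u|\,\Gamma . \tag{3.3}
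$$

By (F2), $F_j$ depends only on $(\xi_i)_{i<m}$ and $(\omega_s)_{s<j}$, while $G_h$ depends only on $(\xi_i)_{i\ge m}$ and $(\omega_s)_{s\ge h-1}$. They are therefore independent given $\omega$, and (3.1) applies to their conditional expectations. As $E_\omega$ is a contraction in $L^\kappa$,

$$
|\operatorname{Cov}(F_j,G_h)|=|\operatorname{Cov}(E_\omega F_j,E_\omega G_h)|\le32\,\beta(h-1-j)\,\|F_j\|_\kappa\|G_h\|_\kappa .
$$

Insert (3.3), and write $h=m+t$ and $j=i+k$. This gives

$$
\sum_{j\ge1}|\operatorname{Cov}(F_j,G_{m+t})|\le32\,\Gamma|u|^2\sum_{k\ge1}\gamma_k\sum_{i=0}^{m-1}\beta(m-1-i+t-k)\le32\,\Gamma|u|^2\,\varepsilon_t,
$$

where

$$
\varepsilon_t=\sum_{k\ge1}\gamma_k\sum_{s\ge t-k}\beta(s).
$$

The inner sum is at most $k+\sum_{s\ge0}\beta(s)$, and for each $k$ it tends to $0$ as $t\to\infty$. By (1.2) and dominated convergence, the $\varepsilon_t$ are finite and tend to $0$. In view of (3.2), we can take $\delta_\ell=32\,\Gamma\,\ell^{-1}\sum_{t=0}^{\ell-1}\varepsilon_t$. $\square$

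*Completion of the proof of Theorem* 1.2. Fix $\ell$ and write $n=N\ell+r$ with $0\le r<\ell$. Applying Lemma 3.2 $N$ times, and using $|\phi_\ell|\le1$, we obtain

$$
\big|\phi_n(u/\sqrt n)-\phi_r(u/\sqrt n)\,\phi_\ell(u/\sqrt n)^N\big|\le N\ell\,\delta_\ell\,\frac{|u|^2}{n}\le\delta_\ell|u|^2 .
$$

Let $\ell\Sigma_\ell$ be the covariance matrix of $T_\ell$. As $n\to\infty$, we have $N\ell/n\to1$, $\phi_r(u/\sqrt n)\to1$ and

$$
\phi_\ell(u/\sqrt n)=1-\frac{\ell}{2n}\,u\cdot\Sigma_\ell u+o(1/n).
$$

Consequently, for every $u$ and $\ell$,

$$
\limsup_{n\to\infty}\big|\phi_n(u/\sqrt n)-e^{-u\cdot\Sigma_\ell u/2}\big|\le\delta_\ell|u|^2 . \tag{3.4}
$$

This estimate also shows that $\Sigma_\ell$ converges. Indeed, applying it with two lengths $\ell$ and $\ell'$ gives

$$
\big|e^{-u\cdot\Sigma_\ell u/2}-e^{-u\cdot\Sigma_{\ell'}u/2}\big|\le(\delta_\ell+\delta_{\ell'})|u|^2 .
$$

Replace $u$ by $\lambda u$, divide by $\lambda^2$ and let $\lambda\to0$ to get $|u\cdot(\Sigma_\ell-\Sigma_{\ell'})u|\le2(\delta_\ell+\delta_{\ell'})|u|^2$. So the symmetric matrices $\Sigma_\ell$ form a Cauchy sequence, with a nonnegative definite limit $\Sigma$.

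Letting $\ell\to\infty$ in (3.4), we find that $\phi_n(u/\sqrt n)\to e^{-u\cdot\Sigma u/2}$. By Lévy's continuity theorem, $n^{-1/2}(T_n-n\rho)$ converges in law to $\mathcal N(0,\Sigma)$.

The difference $T_n-S_n=\sum_{0\le i<n\le j}U_{i,j}$ contains at most $k$ terms with $j-i=k$. Hence

$$
\mathbb E|T_n-S_n|\le\sum_{k\ge1}k\gamma_k<\infty
$$

uniformly in $n$, and $n^{-1/2}(S_n-n\rho)$ has the same limit law.

Finally, the $Y_i$ are independent given $\omega$. The law of total variance and (F1) give

$$
u\cdot\Sigma_\ell u=\frac1\ell\operatorname{Var}(u\cdot T_\ell)\ge\frac1\ell\,E_P\operatorname{Var}_\omega(u\cdot T_\ell)=E_P\operatorname{Var}_\omega(u\cdot Y_0),
$$

and (1.1) follows as $\ell\to\infty$. In particular, $\Sigma_{aa}=0$ forces $Y_0^{(a)}=E_\omega Y_0^{(a)}$ almost surely. $\square$
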